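\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Counting finite groups by their automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an asymptotic formula for the number of finite groups with at most $N$ automorphisms. This number is finite by a theorem of Ledermann and Neumann, and we show that its logarithm to base~3 is asymptotic to $(\log_3N)^4/16$. Almost all of these groups are extensions of a 3-group of class~2 by a group of order 2 or~4. The proof describes a group by its central quotient and a subgroup of the Schur multiplier of that quotient; the main term counts the orbits of $\GL(V)$ on the subspaces of $V\wedge V$, where $V$ is a vector space over $\F_3$. As a consequence, we obtain a sharp form of Iyer's theorem that only finitely many finite groups have a prescribed automorphism group.
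\end{abstract}

\section{Introduction}

How far a finite group is controlled by its automorphism group is an old question. In 1956 Ledermann and Neumann (\cite{ln}) proved that the order of a finite group $G$ is bounded in terms of $|\Aut(G)|$. Green (\cite{green}) gave bounds for the prime powers that can divide $|G|$, and Iyer (\cite{iyer}) studied the equation $\Aut(G)\cong X$, which for a given finite group $X$ has only finitely many finite solutions. We refer to \cite{psy} for the later developments and to \cite{sambale} for a modern proof of the Ledermann--Neumann theorem. Thus the number $a(N)$ of isomorphism types of finite groups with at most $N$ automorphisms is finite, and so is the number $i(X)$ of isomorphism types of finite groups with automorphism group $X$. As far as we know, not even the order of magnitude of $\log a(N)$ has been determined. In this paper we find $a(N)$ asymptotically.

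The corresponding problem for groups of order at most $N$ has been studied intensively. By the work of Higman (\cite{higman}), Sims (\cite{sims}) and Pyber (\cite{pyber}), the logarithm of their number has order of magnitude $(\log N)^3$; see \cite{lq} for the predominance of 2-groups in this ordering. The answer changes when groups are ordered by the number of their automorphisms. For a positive integer $k$, put $m=\binom k2$, let $s(m)$ be the number of subspaces of $\F_3^m$, and set
\[t_k=\frac{s(m)}{|\PGL(k,3)|}.\]
The product formula for the Gaussian binomial coefficients gives
\[t_k\sim\frac{2\theta_m}{\eta^2}\,3^{m^2/4-k^2},\quad\mbox{where}\quad \theta_m=\sum_{j\in\Z}3^{-(j-m/2)^2},\quad \eta=\prod_{j\geq1}(1-3^{-j}).\]
Note that $\theta_m$ depends only on the parity of $m$.

\begin{thm}\label{main}
Let $k$ be the largest integer such that $2\cdot3^k\leq N$. Put $c=1$ if $N<4\cdot 3^k$ and $c=3$ otherwise. Then, as $N\to\infty$,
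\[a(N)=\bigl(c+O(3^{-k^3/9})\bigr)\,t_k.\]
In particular, $\log_3a(N)=(\log_3N)^4/16+O((\log N)^3)$.
\end{thm}

The groups that account for the main term are listed in Section~\ref{ressect}. They have at most two different automorphism groups. Let $C_n$ be the cyclic group of order $n$, and let $D_k=\F_3^k\rtimes\{\pm1\}$ be the generalized dihedral group of order $2\cdot3^k$.

\begin{thm}\label{iyerth}
As $k\to\infty$,
\[i(D_k)=\bigl(1+O(3^{-k^3/9})\bigr)\,t_k,\qquad i(D_k\times C_2)=\bigl(2+O(3^{-k^3/9})\bigr)\,t_k.\]
The sum of $i(X)$ over all other groups $X$ of order less than $6\cdot3^k$ is $O(3^{-k^3/9})\,t_k$.
\end{thm}

Hence $\log_3i(X)\leq(\log_3|X|)^4/16+O((\log|X|)^3)$ for every finite group $X$, and the constant $1/16$ cannot be lowered. For large $k$, the single group $D_k$ is the automorphism group of far more groups than there are groups of order at most $|D_k|$. These results cannot be reached by first bounding $|G|$ and then counting all groups up to that order: a typical group in Theorem~\ref{main} has order $3^{k^2/4+O(k)}$, and so this route leads to an exponent of order $(\log N)^6$.

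Our method is to view $G$ as a central extension of its group of inner automorphisms. The description of central extensions by orbits on subspaces of a multiplier or of a second cohomology space is standard, both for $p$-groups (\cite{obrien}) and for Lie algebras (\cite{ss}, \cite[Section~2]{cgs}). The idea of producing many groups by counting subspaces is Higman's, and our proof that most subspaces have the smallest possible stabilizer is of the same kind as the arguments of Helleloid and Martin (\cite{hm}). For the upper bound we have to compare the contributions of the primes, and here the margin is small: the prime 3 gives the coefficient $1/16$, while our bound for the prime 2 is $1/16.07\ldots$. This is why we need a bound with leading term $n^2/4$ for the multipliers of groups without a subgroup of index~2 (Lemma~\ref{two}). The upper bound depends on the classification of the finite simple groups, through Pyber's theorem and through that lemma.

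The paper is organized as follows. Section~\ref{backg} attaches to each group the data that we count. Section~\ref{ressect} describes the typical groups and reduces the two theorems above to Theorem~\ref{classif}. Section~\ref{tools} contains the estimates for submodules and multipliers, and Theorem~\ref{classif} is proved in Section~\ref{calc}.

\section{An outline of the method}\label{backg}

All groups whose isomorphism types we count are finite. We write $G'$ and $Z(G)$ for the derived subgroup and the center of $G$, and $|G|_p$ for the $p$-part of $|G|$. If $A$ is abelian, then $A_p$ is its Sylow $p$-subgroup. The Schur multiplier $H_2(G,\Z)$ is denoted by $M(G)$. The standard facts on group cohomology and multipliers that we use can be found in \cite{brown} and \cite{karp}. Throughout, $N$ is large, $k$ is defined by
\[2\cdot3^k\leq N<6\cdot 3^k,\]
and we put $m=\binom k2$ and $\rho=1+\lfloor\log_2N\rfloor$. The constants implied by the $O$-notation are absolute.

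Suppose that $|\Aut(G)|\leq N$. The group $G/Z(G)$ embeds in $\Aut(G)$, so its order is at most $N$. The center is restricted by two families of central automorphisms; arguments of this type go back to \cite{ln}.

\begin{lem}\label{center}
Let $G$ be a group with $|\Aut(G)|\leq N$.
\begin{enumerate}
\item[(i)] If the prime $p$ divides $|G:G'|$, then $Z(G)_p$ is generated by $\rho$ elements.
\item[(ii)] The exponent of $Z(G)$ is at most $2N^4$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Choose an epimorphism $\chi\colon G\to\Z/p\Z$, and let $r$ be the rank of $Z(G)_p$. At least $p^{r-1}$ central elements $z$ satisfy $z^p=1$ and $\chi(z)=0$. They define distinct automorphisms $g\mapsto gz^{\chi(g)}$. Thus $p^{r-1}\leq N$, and $r\leq\rho$.

(ii) Let $e$ be the exponent of $Z(G)$ and let $n=|G:Z(G)|$. The transfer $G\to Z(G)$ is the map $g\mapsto g^n$, and therefore $g\mapsto g^{1+tn}$ is an endomorphism of $G$ for every integer $t$. Its kernel is central, so it is an automorphism whenever $1+tn$ is prime to $e$. The integers $1+tn$ represent every unit modulo $e$ that is congruent to $1$ modulo $\gcd(e,n)$. The number of these units is $\varphi(e)/\varphi(\gcd(e,n))\geq\varphi(e)/n$, where $\varphi$ is Euler's function, and distinct units act differently on $Z(G)$. Hence $\varphi(e)\leq nN\leq N^2$. The claim follows from the inequality $e\leq2\varphi(e)^2$.
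\end{proof}

The central extensions of a group $P$ by an abelian group $Z$ are classified by $H^2(P,Z)$, and there is an exact sequence
\begin{equation}\label{uct}
0\to\Ext(P/P',Z)\to H^2(P,Z)\to\Hom(M(P),Z)\to0.
\end{equation}
If $G$ is such an extension, then the corresponding homomorphism $M(P)\to Z$ has image $Z\cap G'$.

\begin{thm}\label{data}
Let $G$ be a group with $|\Aut(G)|\leq N$ and put $P=G/Z(G)$. Let $B$ be the product of the groups $Z(G)_p$, where $p$ runs through the prime divisors of $|G:G'|$.
\begin{enumerate}
\item[(i)] For given $N$ there are at most $3^{O(k^2)}$ possible isomorphism types for $B$. Moreover,
\[|H^2(P,B)|\leq\Bigl(N\prod_{p\,\mid\,|B|}|M(P)_p|\Bigr)^{\rho}.\]
\item[(ii)] The isomorphism type of $G$ is determined by $P$, by $B$, by an element of $H^2(P,B)$, and by a subgroup $K$ of $M(P)$ that contains $M(P)_p$ for every prime $p$ dividing $|G:G'|$.
\end{enumerate}
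\end{thm}
\begin{proof}
By Lemma~\ref{center}, $B$ is a direct product of $\rho$ cyclic groups, each of order at most $2N^4$. This leaves at most $(2N^4)^\rho=3^{O(k^2)}$ possibilities. The bound for $H^2(P,B)$ is obtained by applying \eqref{uct} to each cyclic factor.

Write $Z(G)=A\times B$, where $|A|$ is prime to $|G:G'|$. Then $A\leq G'$, and $|A|$ is prime to $|P:P'|$. The class of the extension $G$ has a component in $H^2(P,B)$ and a component in $H^2(P,A)$. By \eqref{uct}, the second component is a homomorphism $M(P)\to A$, and it is surjective because $A\leq G'$. Let $K$ be its kernel. This subgroup determines $A$, and it determines the homomorphism up to an automorphism of $A$. Such an automorphism does not change the isomorphism type of the extension. Finally, $M(P)_p\leq K$ whenever $A_p=1$.
\end{proof}

To count the possibilities for $P$ we use the following result.

\begin{thm}[Pyber \cite{pyber}]\label{pyberth}
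There is a function $\delta$ on the positive integers, with $\delta(\nu)\to0$ as $\nu\to\infty$, that has the following property. If $\nu$ is the largest exponent in the prime factorization of $n>1$, then there are at most $n^{(2/27+\delta(\nu))\nu^2}$ isomorphism types of groups of order $n$.
\end{thm}

In particular, there are at most $3^{O(k^3)}$ choices for $P$. We shall see that the same bound holds for the choices of $B$ and of the element of $H^2(P,B)$. The leading term of $\log a(N)$ therefore comes from the subgroup $K$ alone.

\section{The typical groups}\label{ressect}

Let $V=\F_3^k$. For a subspace $K$ of $V\wedge V$, put $W=(V\wedge V)/K$ and let $Q_K$ be the set $V\times W$ with the multiplication
\[(v,w)(v',w')=\bigl(v+v',\,w+w'+\tfrac12\,v\wedge v'\bigr).\]
This is a group of exponent~3. The commutator of $(v,w)$ and $(v',w')$ is $(0,v\wedge v')$, so $Q_K'$ is the central subgroup $0\times W$, which we identify with $W$. The map $\iota\colon(v,w)\mapsto(-v,w)$ is an automorphism of order~2. It fixes precisely the elements of $W$, and it inverts precisely the elements $(v,0)$.

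Let $T$ be a group of order prime to 3 and let $\varepsilon\colon T\to\{\pm1\}$ be an epimorphism. We define
\[G(K,T,\varepsilon)=Q_K\rtimes T,\]
where $\ker\varepsilon$ acts trivially and the other elements of $T$ act as $\iota$. Let $\Aut(T,\varepsilon)$ be the group of those automorphisms $\tau$ of $T$ for which $\varepsilon\tau=\varepsilon$. Let $\GL(V)_K$ be the stabilizer of $K$ in the natural action of $\GL(V)$ on $V\wedge V$. It always contains $\pm1$, and we call $K$ {\em regular} if $\GL(V)_K=\{\pm1\}$.

\begin{lem}\label{iso}
\begin{enumerate}
\item[(i)] The groups $G(K,T,\varepsilon)$ and $G(K_1,T_1,\varepsilon_1)$ are isomorphic if and only if $K$ and $K_1$ lie in the same $\GL(V)$-orbit and there is an isomorphism $\tau\colon T\to T_1$ with $\varepsilon_1\tau=\varepsilon$.
\item[(ii)] We have $\Aut(G(K,T,\varepsilon))\cong(V\rtimes\GL(V)_K)\times\Aut(T,\varepsilon)$.
\item[(iii)] If $|\Aut(T,\varepsilon)|\leq2$, then $T$ is $C_2$, $C_4$ or $C_2\times C_2$. In each case $\varepsilon$ is unique up to an automorphism of $T$, and $\Aut(T,\varepsilon)$ has order $1$, $2$ and $2$, respectively.
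\end{enumerate}
\end{lem}
\begin{proof}
Put $G=G(K,T,\varepsilon)$. The subgroup $Q_K$ is the unique Sylow 3-subgroup of $G$, and its complements are conjugate under $Q_K$ by the Schur--Zassenhaus theorem. The normalizer of $T$ in $Q_K$ is $W=Q_K\cap Z(G)$. So the inner automorphisms induced by $Q_K$ form a normal subgroup of $\Aut(G)$ that is isomorphic to $V$ and permutes the complements regularly.

Consider an isomorphism $G\to G(K_1,T_1,\varepsilon_1)$ that carries $T$ to $T_1$. Its restriction $\tau$ to $T$ preserves the kernel of the action on the Sylow 3-subgroup, so $\varepsilon_1\tau=\varepsilon$. Its restriction to $Q_K$ therefore commutes with $\iota$, and so it maps $(v,0)$ to $(gv,0)$, where $g\in\GL(V)$ is the map induced on $Q_K/Q_K'$. Taking commutators, we see that $g$ carries $K$ to $K_1$ and that the map on $W$ is induced by $g\wedge g$. Conversely, every pair $(g,\tau)$ with $gK=K_1$ and $\varepsilon_1\tau=\varepsilon$ defines an isomorphism in this way. This proves (i). It also shows that the stabilizer of $T$ in $\Aut(G)$ is $\GL(V)_K\times\Aut(T,\varepsilon)$. As $(g,\tau)$ acts on $V$ by $g$, statement (ii) follows.

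(iii) Inner automorphisms preserve $\varepsilon$, so $|T:Z(T)|\leq2$ and $T$ is abelian. Its exponent $e$ is even, and hence all $\varphi(e)$ power automorphisms preserve $\varepsilon$. Since $e$ is prime to 3, we obtain $e\in\{2,4\}$. If $z\in\ker\varepsilon$ and $z^2=1$, then there is an element of $\Aut(T,\varepsilon)$ that fixes $\ker\varepsilon$ pointwise and multiplies the other elements by $z$. Thus $\ker\varepsilon$ has at most one involution, and it is cyclic of order 1, 2 or~4. In the last case the automorphism just described, with $z\neq1$, and inversion would be two distinct non-trivial elements of $\Aut(T,\varepsilon)$. Hence $|T|\leq4$, and the remaining claims are immediate.
\end{proof}

For a regular subspace $K$ we obtain the following three groups.
\begin{itemize}
\item[(1)] $G_{k,1}(K)=Q_K\rtimes C_2$, with automorphism group $D_k$ of order $2\cdot3^k$.
\item[(2)] $G_{k,2}(K)=Q_K\rtimes C_4$, with automorphism group $D_k\times C_2$ of order $4\cdot3^k$.
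\item[(3)] $G_{k,3}(K)=G_{k,1}(K)\times C_2$, with automorphism group $D_k\times C_2$ of order $4\cdot3^k$.
\end{itemize}
When $K$ runs through representatives of the $\GL(V)$-orbits of regular subspaces, these groups are pairwise non-isomorphic by Lemma~\ref{iso}(i).

\begin{thm}\label{classif}
\begin{enumerate}
\item[(I)] The number of $\GL(V)$-orbits of regular subspaces of $V\wedge V$ is $(1+O(3^{-k^3/9}))\,t_k$.
\item[(II)] Apart from $O(3^{-k^3/9})\,t_k$ isomorphism types, every group with fewer than $6\cdot3^k$ automorphisms is isomorphic to $G_{k,j}(K)$ for some regular subspace $K$ and some $j\in\{1,2,3\}$.
\end{enumerate}
\end{thm}

Theorems~\ref{main} and~\ref{iyerth} follow at once from Theorem~\ref{classif} and the list above. Part~(I) is proved in Section~\ref{tools} and part~(II) in Section~\ref{calc}.

\section{Submodules and multipliers}\label{tools}

We say that a set is {\em negligible} if it has at most $3^{m^2/4-k^3/8+O(k^2)}$ elements. Since $s(m)\geq3^{\lfloor m^2/4\rfloor}$ and $|\PGL(k,3)|<3^{k^2}$, a negligible set has $O(3^{-k^3/9})\,t_k$ elements. Note that
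\begin{equation}\label{msq}
m^2/4=k^4/16-k^3/8+O(k^2).
\end{equation}

\begin{lem}\label{submod}
Let $M$ be a module of finite length $\mu$ over a discrete valuation ring whose residue field has $q$ elements, and let $m_1$ be the length of the socle of $M$. Then $M$ has at most $8^\mu q^{\mu m_1/4}$ submodules. In particular, an abelian group of order $p^\mu$ has at most $8^\mu p^{\mu^2/4}$ subgroups.
\end{lem}
\begin{proof}
Let $m_1\geq m_2\geq\cdots$ be the partition conjugate to the type of $M$. By Birkhoff's formula (see \cite{butler} and \cite[Chapter~II]{macd}), the number of submodules whose type is conjugate to $u_1\geq u_2\geq\cdots$, where $u_i\leq m_i$, is
\[\prod_{i\geq1}q^{u_{i+1}(m_i-u_i)}\gauss{m_i-u_{i+1}}{u_i-u_{i+1}}_q.\]
As $\gauss ab_q\leq4q^{b(a-b)}$, the $i$-th factor is at most $4q^{u_i(m_i-u_i)}\leq4q^{m_im_1/4}$. At most $\mu$ of the factors differ from~1, and the number of possible types is at most $\prod_i(m_i+1)\leq2^\mu$. The bound follows because $\sum_im_i=\mu$.
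\end{proof}

\begin{lem}\label{eigen}
Let $g\in\GL(V)$ and $g\neq\pm1$. Then every eigenspace of $g\wedge g$, over an algebraic closure of $\F_3$, has dimension at most $m-k+2$.
\end{lem}
\begin{proof}
We extend the scalars. Since $g$ is not a scalar, there is a vector $v$ such that $v$ and $gv$ are linearly independent. The space $v\wedge V$ has dimension $k-1$, and $g\wedge g$ maps it to $gv\wedge V$. An eigenvector in $v\wedge V$ therefore lies in
\[(v\wedge V)\cap(gv\wedge V)=\langle v\wedge gv\rangle.\]
So each eigenspace meets $v\wedge V$ in dimension at most~1, and its codimension is at least $k-2$.
\end{proof}

\begin{lem}\label{regular}
The set of non-regular subspaces of $V\wedge V$ is negligible.
\end{lem}
\begin{proof}
Let $g\neq\pm1$, and view $V\wedge V$ as an $\F_3[x]$-module on which $x$ acts as $g\wedge g$. Consider a primary component, belonging to an irreducible polynomial of degree $f$. If its length is $\mu$, then its dimension is $f\mu$. The length of its socle is the dimension of an eigenspace over the algebraic closure. By Lemmas~\ref{submod} and~\ref{eigen}, the component has at most $8^\mu3^{f\mu(m-k+2)/4}$ submodules. An invariant subspace is a direct sum of submodules of the primary components. Thus $g$ stabilizes at most
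\[8^m3^{m(m-k+2)/4}=3^{m^2/4-k^3/8+O(k^2)}\]
subspaces. There are fewer than $3^{k^2}$ choices for $g$.
\end{proof}

The orbit of a regular subspace has length $|\PGL(k,3)|$. Hence Lemma~\ref{regular} proves Theorem~\ref{classif}(I).

Next we turn to multipliers. If $S$ is a Sylow $p$-subgroup of $P$, then $M(P)_p$ is a quotient of $M(S)$. If $S$ is normal, then $M(P)_p$ is the group of coinvariants $M(S)_P$. For an abelian group $S$ we have $M(S)=S\wedge S$.

\begin{lem}\label{greenlem}
Let $S$ be a group of order $p^n$ and let $|M(S)|=p^\mu$.
\begin{enumerate}
\item[(i)] We have $\mu\leq\binom n2$.
\item[(ii)] If $S$ is not elementary abelian, then $\mu\leq\binom{n-1}2+1$.
\end{enumerate}
\end{lem}
\begin{proof}
Statement (i) is due to Green \cite{green}. For non-abelian groups, statement (ii) is due to Niroomand \cite{nir}. Let $S$ be abelian, and let $m_1\geq m_2\geq\cdots$ be the partition conjugate to its type. Then $\mu=\sum_i\binom{m_i}2$. If $S$ is not elementary abelian, then $m_1\leq n-1$, and this sum is at most $\binom{n-1}2$ by convexity.
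\end{proof}

For $p=2$, Green's bound is too weak for our purpose. It can be halved, up to a linear term, for the groups that matter.

\begin{lem}\label{two}
Let $P$ be a group without subgroups of index~$2$, and let $|P|_2=2^n$. Then $|M(P)_2|\leq2^{n^2/4+2n}$.
\end{lem}
\begin{proof}
We use induction on $|P|$, the trivial group being clear. Let $E$ be a minimal normal subgroup of $P$, and put $\bar P=P/E$ and $|E|_2=2^f$. The group $\bar P$ has no subgroup of index~2 either. By the Lyndon--Hochschild--Serre spectral sequence, $|M(P)|$ divides
\[|M(\bar P)|\cdot|H_1(\bar P,E/E')|\cdot|M(E)_P|.\]
Let $2^b$ be the 2-part of the product of the last two factors. It suffices to prove that
\begin{equation}\label{step}
b\leq f(2n-f)/4+2f,
\end{equation}
since the right-hand side is the difference between $n^2/4+2n$ and $(n-f)^2/4+2(n-f)$.

Suppose first that $E$ is a direct power of a non-abelian simple group $S$. Then $E=E'$, and $P$ permutes the factors transitively, so $M(E)_P$ is a quotient of $M(S)$. The known multipliers of the simple groups (\cite[Section~6.1]{gls}) show that $M(S)$ is generated by two elements. By a theorem of Schur, the square of its exponent divides $|S|$. Hence $|M(S)|$ divides $|S|$, and $b\leq f$.

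If $E$ is abelian of odd order, then $b=0$. If $|E|=2$, then $M(E)=0$ and $H_1(\bar P,E)=(\bar P/\bar P')\otimes\F_2=0$, and again $b=0$.

There remains the case where $E$ is an irreducible $\F_2\bar P$-module of dimension $f\geq2$. Let $E^*$ be its dual. Since $E^*$ is a vector space over the field $\End_P(E^*)$, this field has at most $2^f$ elements. The dual of $M(E)_P$ is the space of invariant alternating forms on $E$. It embeds in $\Hom_P(E,E^*)$, and so its dimension is at most $f$. The dual of $H_1(\bar P,E)$ is $H^1(\bar P,E^*)$. Let $C$ be the kernel of the action of $\bar P$ on $E^*$. By the inflation--restriction sequence,
\[|H^1(\bar P,E^*)|\leq|H^1(\bar P/C,E^*)|\cdot|\Hom_{\bar P}(C,E^*)|.\]
Aschbacher and Guralnick \cite{ag} proved that $|H^1(H,U)|<|U|$ for every faithful irreducible module $U$ of a finite group $H$ over a finite prime field. So the first factor is less than $2^f$. The quotient of $C$ by the intersection of the kernels of all $\bar P$-homomorphisms $C\to E^*$ is isomorphic to $(E^*)^d$ for some $d$. Therefore the second factor is
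\[|\End_P(E^*)|^d\leq2^{fd}\leq|C|_2\leq2^{n-f}.\]
Altogether $b\leq(n-f)+2f$. As $f\geq2$, we have $n-f\leq f(2n-f)/4$, and \eqref{step} follows.
\end{proof}

\section{The enumeration of the central extensions}\label{calc}

In this section we prove Theorem~\ref{classif}(II), and so we take $N=6\cdot3^k-1$. We use the following notation in all cases. The letter $G$ denotes a group with $|\Aut(G)|\leq N$, and $P$, $B$ and $K$ are as in Theorem~\ref{data}. For a prime $p$ we write
\[x_p=\log_3|P|_p,\qquad|M(P)_p|=p^{\mu_p}.\]
We put $x=x_3$, $\mu=\mu_3$ and $y=\sum_{p\neq3}x_p$. Then $x$ is an integer and $x+y<k+2$. Let $S$ be a Sylow 3-subgroup of $P$. We discard negligible sets of isomorphism types until only the groups of Section~\ref{ressect} are left.

\subsection*{A first estimate}

By Lemma~\ref{greenlem}(i) we have $|M(P)|=3^{O(k^2)}$. Hence Theorems~\ref{data}(i) and~\ref{pyberth} leave at most $3^{O(k^3)}$ choices for $P$, for $B$ and for the element of $H^2(P,B)$.

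Now fix $P$. By Lemma~\ref{submod}, there are at most $8^{\mu_p}p^{\mu_p^2/4}$ choices for $K_p$, and the product of the numbers $8^{\mu_p}$ is $3^{O(k^2)}$. For odd $p$, Lemma~\ref{greenlem}(i) gives
\[\log_3\bigl(p^{\mu_p^2/4}\bigr)\leq\frac{x_p^4}{16(\log_3p)^3}.\]
If $P$ has a subgroup of index~2, then $|G:G'|$ is even, and $K_2=M(P)_2$ is the only choice. Otherwise Lemma~\ref{two} gives
\[\log_3\bigl(2^{\mu_2^2/4}\bigr)\leq\gamma x_2^4+O(k^3),\quad\mbox{where}\quad\gamma=\frac1{64(\log_32)^3}.\]
Since $\log_32=0.6309\ldots$ exceeds $4^{-1/3}=0.6299\ldots$, we have
\[\gamma<1/16.\]
For $p\geq5$ the coefficient of $x_p^4$ above is less than $1/50$, which is less than $\gamma$. Finally, $\sum_{p\neq3}x_p^4\leq y^4$. Thus there is an absolute constant $c_0>0$ such that, for each value of $x$, the number of isomorphism types of groups $G$ is at most
\begin{equation}\label{crude}
3^{\,x^4/16+\gamma(k+2-x)^4+c_0k^3}.
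\end{equation}
There are at most $k+2$ values of $x$.

\subsection*{Groups with a quotient of order 3}

If 3 divides $|G:G'|$, then $K_3=M(P)_3$. So the term $x^4/16$ can be omitted from \eqref{crude}, and there are at most $3^{\gamma k^4+O(k^3)}$ such groups. By \eqref{msq}, they form a negligible set. From now on we assume that 3 does not divide $|G:G'|$. Then it divides neither $|P:P'|$ nor $|B|$.

\subsection*{Groups with a small Sylow 3-subgroup in the central quotient}

Put $L=\lceil4c_0\rceil+4$ and suppose that $x\leq k-L$. The function $x^4/16+\gamma(k+2-x)^4$ is convex, so its maximum on the interval $[0,k-L]$ is taken at an endpoint. As $\gamma<1/16$, for large $k$ this maximum is
\[(k-L)^4/16+\gamma(L+2)^4=k^4/16-Lk^3/4+O(k^2).\]
By \eqref{crude}, the number of groups in this case is at most $3^{k^4/16-k^3+O(k^2)}$. By \eqref{msq}, they form a negligible set. From now on we assume that $x>k-L$. Then $|P:S|<6\cdot3^L$ is bounded.

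\subsection*{Groups with a small multiplier of the central quotient}

Now that $|P:S|$ is bounded, the first estimate can be improved. The product of the numbers $|M(P)_p|$ with $p\neq3$ is bounded. As 3 does not divide $|B|$, Theorem~\ref{data} and Lemma~\ref{submod} show that each $P$ gives rise to at most $3^{\mu^2/4+O(k^2)}$ groups $G$. There are boundedly many possibilities for $|P|$, and for large $k$ the largest exponent in the factorization of $|P|$ is $x=k+O(1)$. By Theorem~\ref{pyberth}, there are at most $3^{(2/27+o(1))k^3}$ choices for $P$.

Suppose that $\mu\leq m-k+2$. Then $\mu^2/4\leq m^2/4-k^3/4+O(k^2)$. Since
\[\frac14-\frac2{27}=\frac{19}{108}>\frac18,\]
the groups with this property form a negligible set.

\subsection*{The remaining groups}

We are left with the groups $G$ such that 3 does not divide $|G:G'|$ and
\begin{equation}\label{large}
\mu>m-k+2=\binom{k-1}2+1.
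\end{equation}
We claim that each of them is isomorphic to some $G(K,T,\varepsilon)$.

First we determine $P$. By \eqref{large} and Lemma~\ref{greenlem}(i), we have $x\geq k$. The group $P$ has no quotient of order 3, so $P\neq S$. As $|P|<6\cdot3^k$, it follows that $x=k$ and $|P:S|\in\{2,4,5\}$. By \eqref{large} and Lemma~\ref{greenlem}(ii), $S$ is elementary abelian, and we identify it with $V$. If $S$ were not normal, then $P$ would have four Sylow 3-subgroups. It would act on them as a transitive group of order divisible by 3 and not by 8, that is, as the alternating group of degree~4. This group has a quotient of order 3, a contradiction. Hence $S$ is normal and $M(P)_3=(V\wedge V)_P$. By \eqref{large} and Lemma~\ref{eigen}, every element of $P$ acts on $V$ as $1$ or $-1$.

The preimage of $S$ in $G$ is nilpotent and normal, and so $G$ has a normal Sylow 3-subgroup $Q$. Let $T$ be a complement to $Q$ and put $W=Q\cap Z(G)$. Then $Q/W=V$, and $T$ acts on $V$ through a homomorphism $\varepsilon\colon T\to\{\pm1\}$. By coprime action, the fixed subgroup of $T$ in $Q/Q'$ is isomorphic to a quotient of $G/G'$, and so it is trivial. This shows that $W\leq Q'$, whence $W=Q'$, and that $\varepsilon$ is surjective. The commutator induces an epimorphism $V\wedge V\to W$, and we now let $K$ be its kernel. The subgroup $\ker\varepsilon$ acts trivially on $Q/Q'$, and hence on $Q$. Therefore the elements of $T\setminus\ker\varepsilon$ induce one and the same automorphism $\iota$ of $Q$, which inverts $V$ and fixes $W$ pointwise.

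If $a\in Q$, then $a^\iota=a^{-1}w$ with $w\in W$. For $w'\in W$, the element $aw'$ is inverted by $\iota$ if and only if $w'^2=w^{-1}$. As $|W|$ is odd, each coset $v\in V$ contains exactly one element $\sigma(v)$ that is inverted by $\iota$. Write
\[\sigma(v)\sigma(v')=\sigma(v+v')\,z\quad\mbox{with }z\in W.\]
Applying $\iota$ and then taking inverses, we obtain $\sigma(v')\sigma(v)=\sigma(v+v')z^{-1}$. Hence $z^2=[\sigma(v),\sigma(v')]$. It follows that $(v,w)\mapsto\sigma(v)w$ is an isomorphism $Q_K\to Q$ that matches the two automorphisms called $\iota$. Thus $G\cong G(K,T,\varepsilon)$, as claimed.

\begin{proof}[Proof of Theorem~$\ref{classif}$(II).]
We have shown that, outside a negligible set, every group with fewer than $6\cdot3^k$ automorphisms has the form $G(K,T,\varepsilon)$. For such a group, Lemma~\ref{iso}(ii) gives
\[|\GL(V)_K|\cdot|\Aut(T,\varepsilon)|<6.\]
Since $|\GL(V)_K|\geq2$, we obtain $|\Aut(T,\varepsilon)|\leq2$. By Lemma~\ref{iso}(iii), there are just three possibilities for the pair $(T,\varepsilon)$. Hence, by Lemma~\ref{regular}, the groups for which $K$ is not regular form a negligible set. The others are the groups $G_{k,1}(K)$, $G_{k,2}(K)$ and $G_{k,3}(K)$ with $K$ regular.
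\end{proof}

\begin{thebibliography}{99}

\bibitem{ag}
M.~Aschbacher and R.~Guralnick.
\newblock Some applications of the first cohomology group.
\newblock {\em J. Algebra}, 90:446--460, 1984.

\bibitem{brown}
K.~S. Brown.
\newblock {\em Cohomology of Groups}.
\newblock Springer, 1982.

\bibitem{butler}
L.~M. Butler.
\newblock Subgroup lattices and symmetric functions.
\newblock {\em Mem. Amer. Math. Soc.}, 112(539), 1994.

\bibitem{cgs}
S.~Cical\`o, W.~A. de~Graaf, and C.~Schneider.
\newblock Six-dimensional nilpotent Lie algebras.
\newblock {\em Linear Algebra Appl.}, 436:163--189, 2012.

\bibitem{gls}
D.~Gorenstein, R.~Lyons, and R.~Solomon.
\newblock {\em The Classification of the Finite Simple Groups, Number 3}.
\newblock American Mathematical Society, 1998.

\bibitem{green}
J.~A. Green.
\newblock On the number of automorphisms of a finite group.
\newblock {\em Proc. Roy. Soc. London Ser. A}, 237:574--581, 1956.

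\bibitem{hm}
G.~T. Helleloid and U.~Martin.
\newblock The automorphism group of a finite $p$-group is almost always a $p$-group.
\newblock {\em J. Algebra}, 312:294--329, 2007.

\bibitem{higman}
G.~Higman.
\newblock Enumerating $p$-groups. I: Inequalities.
\newblock {\em Proc. London Math. Soc. (3)}, 10:24--30, 1960.

\bibitem{iyer}
H.~K. Iyer.
\newblock On solving the equation $\Aut(X)=G$.
\newblock {\em Rocky Mountain J. Math.}, 9:653--670, 1979.

\bibitem{karp}
G.~Karpilovsky.
\newblock {\em The Schur Multiplier}.
\newblock Oxford University Press, 1987.

\bibitem{ln}
W.~Ledermann and B.~H. Neumann.
\newblock On the order of the automorphism group of a finite group. I.
\newblock {\em Proc. Roy. Soc. London Ser. A}, 233:494--506, 1956.

\bibitem{lq}
Y.~Li and Y.~Qiao.
\newblock From almost tight $p$-group enumeration to 2-group domination among finite groups.
\newblock Preprint, arXiv:2610.14509, 2026.

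\bibitem{macd}
I.~G. Macdonald.
\newblock {\em Symmetric Functions and Hall Polynomials}.
\newblock Second edition. Oxford University Press, 1995.

\bibitem{nir}
P.~Niroomand.
\newblock On the order of Schur multiplier of non-abelian $p$-groups.
\newblock {\em J. Algebra}, 322:4479--4482, 2009.

\bibitem{obrien}
E.~A. O'Brien.
\newblock The $p$-group generation algorithm.
\newblock {\em J. Symbolic Comput.}, 9:677--698, 1990.

\bibitem{psy}
I.~B.~S. Passi, M.~Singh, and M.~K. Yadav.
\newblock {\em Automorphisms of Finite Groups}.
\newblock Springer, 2018.

\bibitem{pyber}
L.~Pyber.
\newblock Enumerating finite groups of given order.
\newblock {\em Ann. of Math. (2)}, 137:203--220, 1993.

\bibitem{sambale}
B.~Sambale.
\newblock On a theorem of Ledermann and Neumann.
\newblock {\em Amer. Math. Monthly}, 127:827--834, 2020.

\bibitem{sims}
C.~C. Sims.
\newblock Enumerating $p$-groups.
\newblock {\em Proc. London Math. Soc. (3)}, 15:151--166, 1965.

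\bibitem{ss}
T.~Skjelbred and T.~Sund.
\newblock Sur la classification des alg\`ebres de Lie nilpotentes.
\newblock {\em C. R. Acad. Sci. Paris S\'er. A-B}, 286(5), 1978.

\end{thebibliography}
\end{document}
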